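\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CERT}{\mathrm{CERT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Search}{\mathrm{Search}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\begin{document}
\title{The Approximation Exponent for Evaluating Monotone $k$-DNF Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\section{Introduction}

In Stochastic Boolean Function Evaluation (SBFE), a known Boolean function $f$ must be evaluated on a hidden input $x$. The bits of $x$ are independent, $x_v=1$ with probability $p_v$, and reading $x_v$ costs $c_v$. The task is to read bits adaptively so that the expected cost is small. We write $\OPT$ for the least possible expected cost.

This paper concerns monotone $k$-DNF formulas. Let $\rho\le 1/2$ be the least of the numbers $p_v$ and $1-p_v$. Allen, Hellerstein, Kletenik and \"Unl\"uyurt~\cite{AHKU} gave a polynomial-time algorithm whose expected cost is at most $4/\rho^k$ times the expected certificate cost, and so at most $(4/\rho^k)\,\OPT$. We know of no earlier bound with an exponent below $k$ for any $k\ge3$.

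We lower the exponent to
\[
\gamma_k=\max_{j\in\{1,\dots,k\}}\frac{(j-1)(k-j)}{j}
=k+1-\min_{j\in\{1,\dots,k\}}\Bigl(j+\frac kj\Bigr).
\]
This number lies between $(\sqrt k-1)^2-1/\sqrt k$ and $(\sqrt k-1)^2$. For $k=3,\dots,9$ it equals $\frac12,1,\frac32,2,\frac83,\frac{10}3,4$. For every $k\ge3$ other than $3,5,7$, we give a randomized algorithm with expected cost $O(k\rho^{-\gamma_k})\,\OPT$. Costs and probabilities are arbitrary, and the running time is polynomial even when $k$ is part of the input. Under the uniform distribution the factor is $O(k\,2^{k-2\sqrt k})$. For $k=3,5,7$ we obtain the factor $O(\rho^{-\gamma_k}+(\log n)^{(k-1)/2})$, where $n$ is the number of variables. We do not know whether the logarithmic term can be removed.

We also prove a matching conditional lower bound. Under the planted dense subhypergraph hypothesis, for every $k\ge3$, no polynomial-time algorithm has an exponent below $\gamma_k$. This holds even with unit costs and equal probabilities, and even if polylogarithmic factors are allowed.

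These bounds are relative to $\OPT$, and they have to be. We show that the best possible factor relative to the expected certificate cost is exactly $\frac1k\sum_{j=1}^k\rho^{-j}$, and that a deterministic polynomial-time algorithm attains it.

The source of the improvement is easiest to see with unit costs. A strategy can find a satisfied term in far fewer than $\rho^{-k}$ tests only if the terms overlap heavily. Then some small set of variables is shared by so many terms that it pays to test this set first. Our algorithm looks for such sets, nested at most three deep. The main work is to show that when there are none, no adaptive strategy does well.

\section{Stochastic Boolean Function Evaluation}

An instance consists of a monotone DNF formula $f$ with $n$ variables and $m$ terms, each of size at most $k$, together with rational costs $c_v\ge0$ and probabilities $0<p_v<1$. A strategy tests variables one at a time until the value of $f$ is determined. As in~\cite{AHKU}, running time means the time needed to choose the next test. A randomized algorithm must always output $f(x)$, and its expected cost is taken over both $x$ and its coins. We allow coins of rational bias.

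Let $\CERT(x)$ be the least cost of a set of variables whose values in $x$ determine $f$. Then $\E[\CERT]\le\OPT$. The \emph{naive algorithm}, which tests variables from cheapest to most expensive, pays at most $n\,\CERT(x)$~\cite{KKM}.

Kaplan, Kushilevitz and Mansour~\cite{KKM} evaluated monotone functions given by both a DNF and a CNF by alternating between searches for the two kinds of certificate. Allen et al.~\cite{AHKU} extended this alternation to arbitrary costs and used it for monotone $k$-DNF. Deshpande, Hellerstein and Kletenik~\cite{DHK} approached SBFE through stochastic submodular cover, and showed that their generic reduction gives no sublinear bound for $k$-DNF. \"Unl\"uyurt~\cite{U} surveys later work. Table~\ref{tab} compares our bounds with that of~\cite{AHKU}.

\begin{table}
\centering
\caption{Approximation factors for monotone $k$-DNF}\label{tab}
\begin{tabular}{l@{\quad}l@{\quad}l}
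\toprule
Benchmark & Polynomial-time upper bound & Lower bound\\
\midrule
$\E[\CERT]$ & $4/\rho^k$ \cite{AHKU} & \\
$\E[\CERT]$ & $\frac1k\sum_{j=1}^k\rho^{-j}$ (\S\ref{sec:cert}) & the same, unconditionally (\S\ref{sec:cert})\\
$\OPT$, $k=4,6$ or $k\ge8$ & $O(k\rho^{-\gamma_k})$ (\S\ref{sec:general}) & $\rho^{-\gamma_k+\varepsilon}$, conditionally (\S\ref{sec:hard})\\
$\OPT$, $k=3,5,7$ & $O(\rho^{-(k-1)/2})$ (\S\ref{sec:general}) & \\
 & $O(\rho^{-\gamma_k}+(\log n)^{(k-1)/2})$ (\S\ref{sec:small}) & $\rho^{-\gamma_k+\varepsilon}$, conditionally (\S\ref{sec:hard})\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

We test all variables of cost zero at the outset. We may therefore assume that costs are positive and that $f$ is not constant. Terms are viewed as sets of variables, and $p(A)=\prod_{v\in A}p_v$.

A \emph{state} is a partial assignment recording test results. Its \emph{residual terms} are the untested parts of those terms that have no variable set to $0$. A state is \emph{satisfied} if it has an empty residual term. For a set $A$ of untested variables, $a[A]$ is the state $a$ with all of $A$ set to $1$.

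The \emph{price} of $v$ is $r_v=c_v/p_v$. The decision to test $v$ is independent of $x_v$. Hence the expected cost of a strategy equals the expected total price of the variables that it finds to be $1$.

For a set $A$ of size $\ell$, define
\[
\delta(A)=\min\sum_{j=1}^{\ell} r_{v_j}\,\rho^{-(\ell-j)},
\]
where the minimum is over orderings $v_1,\dots,v_\ell$ of $A$. Sorting by increasing price attains the minimum, and $\delta$ is monotone under inclusion. To \emph{probe} $A$ is to test its variables in this order, stopping at the first $0$. The expected cost of a probe is
\begin{equation}\label{eq:probe}
\sum_j c_{v_j}\prod_{i<j}p_{v_i}=p(A)\sum_j r_{v_j}\prod_{i>j}p_{v_i}^{-1}\le p(A)\,\delta(A).
\end{equation}

Fix a state, a budget $B>0$, and a deterministic strategy $\mathcal T$ on the untested variables. Take the longest initial part of the run of $\mathcal T$ in which the variables found to be $1$ have total price at most $B$. Let $L=L(x)$ be the set of these variables. For nonempty $C\subseteq L$, let $R(C)$ be the set of all variables tested up to and including the last test in $C$. The event $C\subseteq L$ and the set $R(C)$ are determined by the run up to that test. Given this part of the run, the variables outside $R(C)$ keep their original distribution.

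A state is \emph{$B$-resistant} if, for every $\mathcal T$, the probability that $L$ contains a residual term is at most $1/4$.

\section{Hardness of the SBFE problem for monotone $k$-DNF}\label{sec:hard}

We begin with the lower bound, since it explains the formula for $\gamma_k$. Fix constants
\begin{equation}\label{eq:pds}
0<\kappa<\tfrac12,\qquad 0<\beta_1<\beta_0<k-1,\qquad \beta_1>\kappa\beta_0 .
\end{equation}
A \emph{null} hypergraph on $n$ vertices contains each $k$-set independently with probability $n^{-\beta_0}$. For a \emph{planted} hypergraph, first form a set $Q$ by including each vertex independently with probability $n^{\kappa-1}$. Then use edge probability $n^{-\beta_1}$ inside $Q$ and $n^{-\beta_0}$ elsewhere.

The \emph{planted dense subhypergraph hypothesis} states that, for all constants satisfying~\eqref{eq:pds}, no randomized polynomial-time test distinguishes the two distributions with error tending to $0$. It is the planted form of the dense-versus-random conjecture arising from the log-density framework~\cite{BCCFV,CDM}. As evidence for it, Dhawan, Mao and Wein~\cite{DMW} proved that no polynomial of degree $n^{o(1)}$ weakly separates the distributions in this range.

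\begin{theorem}\label{thm:hard}
Assume the planted dense subhypergraph hypothesis, and fix $k\ge3$ and $\varepsilon\in(0,1)$. No randomized polynomial-time algorithm evaluates monotone $k$-DNF within a factor $\rho^{-\gamma_k+\varepsilon}(\log n)^{O(1)}$ of $\OPT$. This holds even if all costs are $1$ and all $p_v$ equal $\rho$.
\end{theorem}

\begin{proof}
Let $j\in\{2,\dots,k-1\}$ attain the maximum defining $\gamma_k$. Choose $\eta\in(0,1/3)$ with $k/(j-3\eta)\le k/j+\varepsilon/4$. Set
\[
\kappa=\frac{\eta}{4j^2},\qquad s=n^\kappa,\qquad \beta_0=k-j+\eta,\qquad \beta_1=\kappa(k-j+2\eta).
\]
These constants satisfy~\eqref{eq:pds}. Let $\rho$ be a power of two within a factor $2$ of $s^{-(j-3\eta)/k}$, and put $T=\rho^{-(k-j+1)+\varepsilon/2}$. Since $T=O(s^j)$, we have $T^j\le n^{\eta/2}$ for large $n$.

Given a hypergraph, let $f$ have its edges as terms. Draw $x$, run the supposed algorithm for at most $T$ tests, and answer ``planted'' if the tests reveal a satisfied term.

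\emph{Null case.} Let $U$ be a set of at most $T$ vertices. The expected number of edges with at least $j$ vertices in $U$ is at most $|U|^jn^{k-j-\beta_0}\le n^{-\eta/2}$. Put $D=\lceil4/\eta\rceil$. The edges are independent, so the probability of having at least $D|U|$ such edges is at most $n^{-2|U|}$. By a union bound, with high probability every such $U$ has at most $D|U|$ of them. Fix a hypergraph with this property.

Call an edge \emph{active} if the first $j$ tests made inside it all return $1$. The algorithm finds at most $\rho T$ ones in expectation, so at most $D\rho T$ edges become active in expectation. At the moment an edge becomes active, its other $k-j$ vertices are untested. They are all $1$ with probability $\rho^{k-j}$. We therefore answer ``planted'' with probability at most $D\rho^{k-j+1}T=D\rho^{\varepsilon/2}=o(1)$.

\emph{Planted case.} Except with probability $\exp(-n^{\Omega(1)})$, we have $|Q|\le2s$, and at least $\rho s/2$ vertices of $Q$ have value $1$. Given this, the probability that these vertices span no edge is at most
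\[
\exp\bigl(-\Omega\bigl((\rho s)^k s^{-(k-j+2\eta)}\bigr)\bigr)=\exp(-\Omega(s^\eta)).
\]
By Markov's inequality, with high probability over the hypergraph, $|Q|\le 2s$ and $Q$ contains a satisfied term with probability at least $1-1/n$ over $x$. Testing $Q$ first then shows that $\OPT\le2s+1=O(\rho^{-k/j-\varepsilon/4})$. The expected cost of the algorithm is thus at most
\[
\rho^{-(k-j+1)+3\varepsilon/4}(\log n)^{O(1)}=o(T).
\]
With high probability $f(x)=1$ and the algorithm finishes within $T$ tests, so we answer ``planted''. This contradicts the hypothesis.
\end{proof}

\begin{corollary}
Under the same hypothesis, if $k$ is part of the input, then for no $\varepsilon>0$ can a randomized polynomial-time algorithm achieve the factor $2^{(1-\varepsilon)k}$, even with unit costs and the uniform distribution.
\end{corollary}

\begin{proof}
Choose $k_0$ with $\gamma_{k_0}>(1-\varepsilon)k_0$. In the instances above of width $k_0$, write $\rho=2^{-h}$ and replace each variable by the AND of $h$ fair bits. The width becomes $k_0h$, and $\OPT$ at most doubles. A strategy for the new formula can be simulated on the old one at no greater cost: test a variable when one of its bits is first requested, and sample its bits conditionally on the result. We would obtain the factor $2\rho^{-(1-\varepsilon)k_0}$ for width $k_0$, contradicting Theorem~\ref{thm:hard}.
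\end{proof}

\section{Approximation algorithms for monotone $k$-DNF}

Throughout this section $k\ge3$. If $\rho^{-\gamma_k}>n$, the naive algorithm already meets our bounds. Since $\gamma_k\ge(k-2)/2\ge k/6$, we may assume that
\begin{equation}\label{eq:poly}
2^k\le\rho^{-k}\le n^6 .
\end{equation}

\subsection{Alternating between the two kinds of certificate}

As in~\cite{KKM,AHKU}, we combine a procedure Alg0, which seeks a $0$-certificate, with a procedure Alg1, which seeks a satisfied term.

Alg0 is the primal-dual covering algorithm~\cite{BE}, with costs weighted as in the Adaptive Dual Greedy algorithm of~\cite{DHK}. It gives variable $v$ the weight $c_v/(1-p_v)$ and keeps its own state. While $f$ is undetermined, it picks a residual term and subtracts the least remaining weight in that term from all of the term's variables. It then tests one of these variables whose remaining weight is zero. Let $Z(x)$ be the total cost of Alg0 if $f(x)=0$, and let $Z(x)=0$ otherwise.

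\begin{lemma}\label{lem:zero}
$\E[Z]\le k\,\OPT$.
\end{lemma}

\begin{proof}
Suppose $f(x)=0$, and let $Y$ be the sum of the amounts subtracted, counted once per step. The tested variables have total original weight at most $kY$, so $Z(x)\le kY$. An optimal strategy finds a zero in every term, and hence in every residual term picked by Alg0. Its zeros therefore have total original weight at least $Y$. The expected total weight of the zeros it finds is exactly $\OPT$.
\end{proof}

An \emph{$(\alpha,K)$-routine} takes a state and a threshold $\theta>0$. It performs tests of expected cost at most $K\theta$, and ends in a state that is satisfied or $(\theta/\alpha)$-resistant. Our Alg1 will be such a routine.

The protocol runs in phases $i=0,1,\dots$, with $\theta_i=2^i\alpha\min_vc_v$. In phase $i$ it first runs Alg1 with threshold $\theta_i$, starting from the state that records all tests made so far. It then advances Alg0 for as long as the cumulative cost of Alg0 stays at most $\theta_i$. When Alg0 requests a known value, the value is looked up but still counted toward this limit. The protocol stops once $f$ is determined. This happens no later than the first phase with $\theta_i\ge\sum_vc_v$, so there are polynomially many phases. The analysis uses a doubling argument familiar from stochastic latency problems~\cite{INZ}.

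\begin{lemma}\label{lem:protocol}
With an $(\alpha,K)$-routine, the protocol has expected cost at most $(K+1)(10\alpha+8k)\,\OPT$.
\end{lemma}

\begin{proof}
Let $u_i$ be the probability that the protocol is unfinished after phase $i$, with $u_{-1}=1$. The expected cost is at most $(K+1)\Sigma$, where $\Sigma=\sum_{i\ge0}\theta_iu_{i-1}$ is a finite sum.

Fix an optimal strategy, and let $P(x)$ be the total price of the ones it finds. Thus $\E[P]=\OPT$. If the protocol is unfinished after phase $i$, then one of the following holds:
\begin{itemize}
\item $Z(x)>\theta_i$;
\item $\alpha P(x)>\theta_i$;
\item $f(x)=1$, $P(x)\le\theta_i/\alpha$, and Alg1 ended phase $i$ in a $(\theta_i/\alpha)$-resistant state.
\end{itemize}
In the last case, run the optimal strategy from that state, supplying known values for free. Its set $L$ contains a residual term. So the last case has probability at most $u_{i-1}/4$, and
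\[
u_i\le \tfrac14u_{i-1}+\Pr[Z>\theta_i]+\Pr[\alpha P>\theta_i].
\]
For any $X\ge0$, the thresholds below $X$ sum to at most $2X$. With Lemma~\ref{lem:zero} this gives
\[
\Sigma=\theta_0+2\sum_{i\ge0}\theta_iu_i\le\theta_0+\tfrac12\Sigma+4(k+\alpha)\OPT .
\]
Finally, $\theta_0\le\alpha\,\OPT$.
\end{proof}

\subsection{Reordering a term}

When a strategy finds a satisfied term, it tests the variables of that term in some \emph{time order}. To compare it with our routines we need a second order, which also takes prices into account. In the applications the budget is $1$, and $\lambda(v)\ge0$ is defined by $r_v=\rho^{\lambda(v)}$. A large $\lambda(v)$ thus means that $v$ is cheap.

\begin{lemma}\label{lem:order}
Let $t$ be a set of $\ell$ elements with a time order and numbers $\lambda(v)\ge0$, and let $g$ be real. There are integers $0\le q\le z\le\ell$ and an ordering $v_1,\dots,v_\ell$ of $t$ such that:
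\begin{enumerate}
\item[(a)] $W=\{v_1,\dots,v_z\}$ consists of the first $z$ elements in time;
\item[(b)] $\lambda(v_j)\ge g-j$ for every $j>q$;
\item[(c)] if $z\ge1$, then $q\ge1$, $\lambda(v_1)<g-z$, and $\lambda(v_j)<g-q$ for every $j\le q$. In particular, $z<g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be the largest $j\in\{1,\dots,\ell\}$ for which fewer than $j$ elements have $\lambda\ge g-j$. If there is none, put $z=q=0$. List the first $z$ elements in time by increasing $\lambda$, followed by the others by decreasing $\lambda$.

For $j>z$, at least $j$ elements have $\lambda\ge g-j$. At least $j-z$ of them lie outside $W$, so $\lambda(v_j)\ge g-j$.

If $z\ge1$, some element of $W$ has $\lambda<g-z$, so $\lambda(v_1)<g-z\le g-1$. Let $q$ be the largest $j\le z$ with $\lambda(v_j)<g-j$. The remaining claims follow from this choice and the sorting of $W$.
\end{proof}

The exponent enters through the following restatement of the definition of $\gamma_k$:
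\begin{equation}\label{eq:key}
\text{if }\Gamma\ge\gamma_k\text{ and }g\le k-\Gamma,\quad\text{then }(j-1)(g-j)\le\Gamma\text{ for }j=1,\dots,k.
\end{equation}

\subsection{Formulas of arbitrary width}\label{sec:general}

Put
\[
\Gamma=\Gamma_k=\max\{\gamma_k,\lfloor(k-1)/2\rfloor\}.
\]
Taking $j=2$ in the definition of $\gamma_k$ for even $k$, and $j=3$ for odd $k\ge9$, shows that $\Gamma_k=\gamma_k$ unless $k\in\{3,5,7\}$.

Fix a threshold $\theta$. We define procedures $\Search_d$ for $d=0,1,2,3$, and take Alg1 to be $\Search_3$. Let $F_d(a)$ be the probability that $\Search_d$ succeeds from state $a$. Let $\widehat F_d(a)$ be an estimate of it, specified below. In its current state $a$, $\Search_d$ applies the first possible rule in the following list, breaking ties in a fixed way. It repeats this until it succeeds or fails.
\begin{enumerate}
\item If $a$ is satisfied, succeed.
\item (\emph{Term step.}) If a residual term $t$ has $\delta(t)\le\theta$, probe $t$.
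\item (\emph{Block step}, only for $d\ge1$.) If a nonempty subset $A$ of a residual term has $\delta(A)\le\theta\,\widehat F_{d-1}(a[A])$, probe $A$. If all its variables are $1$, run $\Search_{d-1}$.
\item Otherwise fail. We then call $a$ \emph{$d$-closed}.
\end{enumerate}

For each $d\le2$, draw a separate pool of $N$ independent samples from the input distribution. Let $\widehat F_d(a)$ be the fraction of pool $d$ on which $\Search_d$ succeeds from $a$, with the sample supplying the untested values. Once the pools are fixed, all four procedures are deterministic. The estimates are \emph{accurate} if $F_d(a)/2\le\widehat F_d(a)\le2F_d(a)$ for all $d\le2$ and all states $a$.

\begin{lemma}\label{lem:cost}
A polynomial pool size $N$ makes the estimates accurate in all phases with probability at least $1-1/n$. If they are accurate, $\Search_d$ has expected cost at most $(2d+1)\theta F_d(a)$ from any state $a$.
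\end{lemma}

\begin{proof}
We first claim that $F_d(a)$ is either $0$ or at least $\rho^{(d+1)k}$. For an unsatisfied state, consider the first step, if there is one. A term step ends in a satisfied state with probability at least $\rho^k$. A block step requires $\widehat F_{d-1}(a[A])>0$, which implies $F_{d-1}(a[A])>0$. By induction it ends in a satisfied state with probability at least $\rho^k\rho^{dk}$.

Pool $d$ is independent of the pools that define $\Search_d$. By the Chernoff bound, a given estimate is inaccurate with probability at most $2\exp(-N\rho^{3k}/8)$. There are $3^n$ states and polynomially many phases, so~\eqref{eq:poly} gives the first assertion.

For the second, use induction on $d$. By~\eqref{eq:probe}, a term step has expected cost at most $\theta p(t)$. A block step has expected cost at most
\[
p(A)\delta(A)+p(A)(2d-1)\theta F_{d-1}(a[A])\le(2d+1)\theta\,p(A)F_{d-1}(a[A]).
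\]
So each step costs, in conditional expectation, at most $(2d+1)\theta$ times the probability that it ends in a satisfied state. At most one step of a run ends in such a state. Summing over the steps completes the proof.
\end{proof}

The next lemma is the heart of the analysis. An adaptive strategy chooses its tests using values it has already seen, so the bounds on $F_d$ do not apply to it directly. We replace those values by fresh ones, in the spirit of the resampling arguments used for adaptivity gaps~\cite{GNS}. Lemma~\ref{lem:order} controls what this replacement costs.

\begin{lemma}\label{lem:closed}
Suppose the estimates are accurate and $\theta\ge80k\rho^{-\Gamma}B$. Then every $3$-closed state $a_0$ is $B$-resistant.
\end{lemma}

\begin{proof}
Rescale costs so that $B=1$, and fix a strategy $\mathcal T$. Let $x$ be the random assignment to the untested variables, and let $x'$ be an independent copy. The sets $L$ and $R(C)$ always refer to the run of $\mathcal T$ on $x$.

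\emph{Step 1: simulations.} A \emph{chain} is a sequence $\sigma=(A_1,\dots,A_j)$ of $j\in\{1,2,3\}$ disjoint nonempty sets of variables. Write $C_i=A_1\cup\dots\cup A_i$. Let $H_\sigma$ be the event that $C_j\subseteq L$ and that the following holds for $i=1,\dots,j$ in turn.
\begin{quote}
The set $A_i$ lies in a residual term of $a_{i-1}$. Run $\Search_{3-i}$ from $a_{i-1}[A_i]$, answering a test of $v$ by $x'_v$ if $v\in R(C_i)$ and by $x_v$ otherwise. If $i<j$, this run fails, and $a_i$ denotes its final state. If $i=j$, it succeeds.
\end{quote}

Condition on the run of $\mathcal T$ up to its last test in $C_j$, and on the simulated runs with $i<j$. Run $j$ tests only variables that are unassigned in $a_{j-1}$, so the earlier simulated runs have read neither copy of them. For such a variable it reads $x_v$ only if $\mathcal T$ has not yet read $x_v$. All its answers are therefore fresh, and it succeeds with probability $F_{3-j}(a_{j-1}[A_j])$. Since $a_{j-1}$ is $(4-j)$-closed, this probability is less than $2\delta(A_j)/\theta$. Hence
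\[
\Pr[H_\sigma]\le\Pr[C_j\subseteq L]\cdot\frac{2\delta(A_j)}{\theta}.
\]

Give $\sigma$ the weight
\[
\omega(\sigma)=\frac{k\rho^{-\Gamma}}{\delta(A_j)}\prod_{v\in C_j}r_v .
\]
The prices in $L$ sum to at most $1$. So the sum of $\prod_{v\in A}r_v$ over nonempty $A\subseteq L$ is at most $e-1$, and
\begin{equation}\label{eq:upper}
\sum_\sigma\omega(\sigma)\Pr[H_\sigma]\le\frac{2k\rho^{-\Gamma}}{\theta}\sum_{j=1}^3(e-1)^j\le\frac14 .
\end{equation}
It now suffices to show that, for every $x$ such that $L(x)$ contains a residual term,
\begin{equation}\label{eq:lower}
\sum_\sigma\omega(\sigma)\Pr\nolimits_{x'}[H_\sigma]\ge1 .
\end{equation}

\emph{Step 2: choosing a chain.} Fix such an $x$ and a residual term $t\subseteq L$, of size $\ell$. Apply Lemma~\ref{lem:order} to $t$, with the time order given by $\mathcal T$ and with $g=\ell-\Gamma$. By (b),
\[
\delta(\{v_{q+1},\dots,v_\ell\})\le\sum_{j>q}\rho^{g-j}\rho^{-(\ell-j)}\le k\rho^{-\Gamma}\le\theta .
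\]
Fix the values of $x'$ outside $t$, and for the moment set $x'$ to $1$ on $t$. In the simulations every variable of $t$ then receives the answer $1$. If a state is reached in which $v_1,\dots,v_q$ are all assigned, then either it is satisfied or a term step is available. Such a state is not closed. In particular $q\ge1$, because $a_0$ is closed.

Start with $A_1=\{v_1\}$, and end the chain as soon as a run succeeds. If the first run fails, let $U$ be the set of variables among $v_2,\dots,v_q$ that are unassigned in $a_1$. This set is nonempty.
\begin{itemize}
\item If $|U|\le q-2$ or $q=2$, take $A_2=U$. The second run must succeed.
\item Otherwise $q\ge3$ and $U=\{v_2,\dots,v_q\}$. Take $A_2=\{v_2,\dots,v_{q-1}\}$. If the second run fails, $v_q$ is still unassigned, and we take $A_3=\{v_q\}$. The third run must succeed.
\end{itemize}
We obtain a chain $\sigma=(A_1,\dots,A_j)$ with $C_j\subseteq W$ for which $H_\sigma$ holds.

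These simulations read $x'$ only on $R(C_j)\setminus C_j$. By (a), $t\cap R(C_j)\subseteq W$. Now let $x'$ be random on $t$ again. The same event $H_\sigma$ holds whenever $x'$ equals $1$ on $W\setminus C_j$, which has probability at least $\rho^{z-|C_j|}$. Thus~\eqref{eq:lower} follows by averaging over the values of $x'$ outside $t$, once we show that
\begin{equation}\label{eq:weight}
\omega(\sigma)\,\rho^{z-|C_j|}\ge1 .
\end{equation}

\emph{Step 3: the weight of the chain.} We have $\delta(A_j)\le k\rho^{-(|A_j|-1)}\max_{v\in A_j}r_v$. So~\eqref{eq:weight} holds if the quantity
\[
\Delta=\sum_{v\in C_j}\lambda(v)-\min_{v\in A_j}\lambda(v)+(|A_j|-1)+(z-|C_j|)
\]
is at most $\Gamma$. There are three cases.
\begin{itemize}
\item If $j=1$, then $\Delta=z-1$. Since $z<g\le k-\lfloor(k-1)/2\rfloor$, we get $\Delta\le\lfloor(k-1)/2\rfloor\le\Gamma$.
\item If $j=2$ and $s=|A_2|\le q-2$, then (c) gives
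\begin{align*}
\Delta&\le(g-z)+(s-1)(g-q)+(s-1)+(z-s-1)\\
&=(g-s-1)+(s-1)(g-q+1)\le s(g-s-1).
\end{align*}
\item Otherwise $q\ge2$, $A_j=\{v_q\}$ and $C_j=\{v_1,\dots,v_q\}$. Then (c) gives
\[
\Delta\le(g-z)+(q-2)(g-q)+(z-q)=(q-1)(g-q).
\]
\end{itemize}
In the last two cases $\Delta\le\Gamma$ by~\eqref{eq:key}. This proves~\eqref{eq:lower}. Together with~\eqref{eq:upper}, it shows that $L$ contains a residual term with probability at most $1/4$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that evaluates monotone $k$-DNF formulas, for all $k\ge3$ and arbitrary costs and probabilities, with expected cost $O(k\rho^{-\Gamma_k})\,\OPT$. Its running time is polynomial in the input length, with degree independent of $k$. The exponent $\Gamma_k$ equals $\gamma_k$ for $k\notin\{3,5,7\}$, and equals $(k-1)/2$ for those three widths.
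\end{theorem}

\begin{proof}
Take a rational $\alpha$ between $80k\rho^{-\Gamma}$ and twice that value. If the estimates are accurate, Lemmas~\ref{lem:cost} and~\ref{lem:closed} show that $\Search_3$ is an $(\alpha,7)$-routine. By Lemma~\ref{lem:protocol}, the protocol then has expected cost $O(k\rho^{-\Gamma})\,\OPT$.

To cover inaccurate estimates, interleave the protocol with the naive algorithm by the round-robin rule of~\cite{AHKU}. That is, always perform the pending test that leaves its owner with the smaller cumulative cost. The total is at most twice the cost of the cheaper of the two. The samples are independent of $x$, so inaccurate estimates contribute at most $\frac1n\cdot2n\,\OPT$.

A run of $\Search_d$ has at most $n$ steps. Each step examines at most $m2^k$ sets $A$, and each set requires $N$ simulations of $\Search_{d-1}$. The recursion has depth three, so the running time is polynomial by~\eqref{eq:poly}.
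\end{proof}

\subsection{Formulas of width three, five and seven}\label{sec:small}

Let $k\in\{3,5,7\}$, $b=(k-1)/2$ and $\gamma=\gamma_k$, so that $b-1\le\gamma<b$. With $\gamma$ in place of $\Gamma$, the only inequality above that can fail is $z-1\le\Gamma$. We deal with this case using a different Alg1, based on a linear program.

Fix an unsatisfied state that has residual terms. Let $\mathcal P$ be the set of all orderings of its inclusion-minimal residual terms. The prefixes of these orderings are the \emph{nodes} of a tree, whose root is the empty sequence and whose leaves are the members of $\mathcal P$.

Let $\mu$ be a measure on $\mathcal P$. For a node $A$ and a set $S$ of variables outside $A$, let $\mu(A,S)$ be the mass of the orderings that begin with $A$ and contain $S$. Define
\[
y(A)=\max_S\frac{\mu(A,S)}{p(S)},\qquad
\Lambda(\mu)=\sum_{A\ne\emptyset}r_{\mathrm{last}(A)}\,y(A).
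\]
The minimum $\Lambda^*$ of $\Lambda(\mu)$ over probability measures is the value of a linear program of polynomial size. We round it with the tree-sampling method of Garg, Konjevod and Ravi~\cite{GKR}.

\begin{lemma}\label{lem:round}
There is a randomized polynomial-time round of tests, containing at least one test, whose expected cost is at most $2^{k+1}\Lambda^*$ times its probability of ending in a satisfied state.
\end{lemma}

\begin{proof}
Take an optimal $\mu$, and ignore nodes with $y(A)=0$. Since $\mu(Av,S)\le\mu(A,S\cup\{v\})$, we have $y(Av)\le p_vy(A)$. Keep each edge from $A$ to $Av$ independently with probability $y(Av)/(p_vy(A))$. Explore from the root. At a reached node $A$, test or look up $v$ for each kept edge to $Av$, and reach $Av$ if $x_v=1$.

A node $A$ is reached with probability $y(A)/y(\emptyset)$. The expected cost is therefore at most $\Lambda^*/y(\emptyset)$. Let $X$ count the reached leaves. Every leaf $\pi$ has $y(\pi)=\mu(\pi)$, so $\E[X]=1/y(\emptyset)$.

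Condition on reaching a leaf $\pi$. Consider a leaf $\pi'$ whose longest common prefix with $\pi$ is $A$, and which shares with $\pi$ exactly the set $S$ of further variables. It is reached with conditional probability $\mu(\pi')/(y(A)p(S))$. For fixed $A$ and $S$, these probabilities sum to at most $1$. There are fewer than $2^{k+1}$ pairs $(A,S)$ for a given $\pi$. Hence $\E[X^2]\le2^{k+1}\E[X]$, and $\Pr[X>0]\ge2^{-k-1}/y(\emptyset)$.

Finally, condition on keeping at least one edge at the root. This guarantees a test, and it multiplies the expected cost and the success probability by the same factor.
\end{proof}

\begin{lemma}\label{lem:lp}
There is an $\alpha=O(\rho^{-\gamma}+(\log n)^b)$ such that every state with $\Lambda^*>\alpha B$ is $B$-resistant.
\end{lemma}

\begin{proof}
Rescale so that $B=1$. Suppose that, for some strategy, $L$ contains a residual term with probability greater than $1/4$. We construct a measure $\mu$ of mass at least $1/8$ with $\Lambda(\mu)=O(\rho^{-\gamma}+(\log n)^b)$. This suffices because $\Lambda$ is homogeneous.

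\emph{Step 1: heavy sets.} For a variable $w$ and a set $U$ of $b$ other variables, put
\[
\zeta(w)=\Pr[w\in L],\qquad \zeta(w,U)=\Pr[w\in L\text{ and }U\subseteq L\cap R(\{w\})].
\]
Note that $\sum_wr_w\zeta(w)\le1$. Call $U$ \emph{heavy} for $w$ if $\zeta(w,U)>4\rho^{1-b}p(U)\zeta(w)$, and \emph{light} otherwise. Let $h=\lceil\log_2(8n)\rceil$. We claim that if $\zeta(w)\ge1/(8n)$, then
\begin{equation}\label{eq:heavy}
M:=\sum_{U\text{ heavy}}\frac{\zeta(w,U)}{\zeta(w)}\le4(bh)^b .
\end{equation}

This follows from a moment estimate of the kind used in polynomial concentration~\cite{KV}. Let $X$ count the heavy sets on which $x$ is identically $1$. Heaviness gives $\rho^{1-b}\E[X]\le M/4$. For any set $V$ of at most $bh$ variables, separating the sets $U\subseteq V$ from the others gives
\[
\sum_{U\text{ heavy}}p(U\setminus V)\le(bh)^b+\rho^{1-b}\E[X]\le(bh)^b+M/4 .
\]
Expand $X^h$ and apply this bound to one factor at a time. We obtain $\E[X^h]\le((bh)^b+M/4)^h$. Consequently
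\[
M\le\E[X\mid w\in L]\le\bigl(\E[X^h]/\zeta(w)\bigr)^{1/h}\le2(bh)^b+M/2,
\]
which proves~\eqref{eq:heavy}.

\emph{Step 2: the measure.} For each $x$ such that $L$ contains a residual term, choose a minimal one, $t$. Order it by Lemma~\ref{lem:order}, with $g=|t|-\gamma$. Then $z<k-\gamma\le b+2$, so $z\le b+1$.

For an ordering $v_1,v_2,\dots$ of $t$, let $s_j$ be the number of variables of $t\setminus\{v_1,\dots,v_j\}$ that lie in $R(\{v_1,\dots,v_j\})$. Position $j$ has \emph{type 1} if $\lambda(v_j)\ge g-j$. Failing that, it has \emph{type 2} if
\[
\lambda(v_1)+\dots+\lambda(v_{j-1})+s_j\le\gamma .
\]
Positions $j>q$ have type 1. For $j\le q$ we have $s_j\le z-j$. Thus for $2\le j\le q$ the left side above is at most
\[
(g-z)+(j-2)(g-q)+(z-j)\le(j-1)(g-j)\le\gamma,
\]
by (c) and~\eqref{eq:key}. So every position has type 1 or 2, except possibly position $1$ when $s_1=b$.

In this exceptional case $W=U\cup\{w\}$, where $w=v_1$ and $U$ consists of the first $b$ variables of $t$ in time. If $\zeta(w)<1/(8n)$, discard $x$. The discarded inputs have total probability at most $1/8$. Otherwise proceed as follows.
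\begin{itemize}
\item If $U$ is light for $w$, keep the ordering and give position $1$ \emph{type 3}.
\item If $U$ is heavy for $w$, reorder $W$. List $U$ first, in the order obtained by applying Lemma~\ref{lem:order} to $U$ with the same $g$, and then list $w$. The new value of $z$ is at most $b$, so the calculation above shows that positions $1,\dots,b$ have type 1 or 2. Give position $b+1$ \emph{type 4}. Later positions still have type 1.
\end{itemize}
Let $\mu(\pi)$ be the probability that $x$ is retained and receives the ordering $\pi$. The total mass is at least $1/8$.

\emph{Step 3: bounding $\Lambda(\mu)$.} Let $\mu_i(A,S)$ be the part of $\mu(A,S)$ coming from inputs for which position $|A|$ has type $i$. Write $v=\mathrm{last}(A)$. Then
\[
\Lambda(\mu)\le\sum_{i=1}^4\Lambda_i,\qquad
\Lambda_i=\sum_{A\ne\emptyset}\max_S\frac{r_v\,\mu_i(A,S)}{p(S)} .
\]

\emph{Type 1.} If an input contributes, then $r_v\le\rho^{g-|A|}$ and $|S|\le|t|-|A|$, so $r_v/p(S)\le\rho^{-\gamma}$. Hence $\Lambda_1\le\rho^{-\gamma}\sum_{A\neq\emptyset}\mu(A,\emptyset)\le k\rho^{-\gamma}$.

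\emph{Type 2.} Condition on the run up to the last test in $A$, with $A\subseteq L$, and let $s=|S\cap R(A)|$. A contribution requires $\rho^{-s}r_v\le\rho^{-\gamma}\prod_{u\in A}r_u$. It also requires the untested part of $S$ to be all ones, which has probability at most $\rho^{-s}p(S)$. The summand for $A$ is thus at most $\rho^{-\gamma}\Pr[A\subseteq L]\prod_{u\in A}r_u$. The prices in $L$ sum to at most $1$, so the sequences of any one length contribute at most $\rho^{-\gamma}$. Hence $\Lambda_2\le k\rho^{-\gamma}$.

\emph{Type 3.} Here $A=(w)$, and we condition on the run up to the test of $w$. Runs that have tested fewer than $b$ variables of $S$ contribute at most $\zeta(w)\rho^{1-b}p(S)$ to $\mu_3(A,S)$. In any other contributing run, the tested part of $S$ is a light set $U$. Each of the at most $2^k$ possible sets $U$ contributes at most
\[
\zeta(w,U)\,p(S\setminus U)\le4\rho^{1-b}\zeta(w)\,p(S).
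\]
Hence $\Lambda_3=O(\rho^{1-b})=O(\rho^{-\gamma})$.

\emph{Type 4.} Here $A$ lists a heavy set $U$ followed by $w$, with $\zeta(w)\ge1/(8n)$, and all of $S$ is tested after $w$. So $\mu_4(A,S)\le\zeta(w,U)p(S)$. By~\eqref{eq:heavy},
\[
\Lambda_4\le b!\cdot4(bh)^b\sum_wr_w\zeta(w)=O((\log n)^b).
\]
Adding the four bounds proves the lemma.
\end{proof}

\begin{theorem}\label{thm:small}
For $k\in\{3,5,7\}$, a randomized polynomial-time algorithm evaluates monotone $k$-DNF formulas, with arbitrary costs and probabilities, at expected cost $O(\rho^{-\gamma_k}+(\log n)^{(k-1)/2})\,\OPT$.
\end{theorem}

\begin{proof}
Let Alg1 repeat the round of Lemma~\ref{lem:round} for as long as $f$ is undetermined and the current state has $\Lambda^*\le\theta$. At most one round ends in a satisfied state, so the expected cost is at most $2^{k+1}\theta$. By Lemma~\ref{lem:lp}, the final state is satisfied or $(\theta/\alpha)$-resistant. Now apply Lemma~\ref{lem:protocol}.
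\end{proof}

\section{The optimal factor relative to expected certificate cost}\label{sec:cert}

We close by returning to the benchmark of~\cite{AHKU}. The algorithm below is their Alg1 run on its own. Their analysis gives the factor $\rho^{-k}$ for it, and we sharpen that analysis. The lower bound uses disjoint terms, as does their separation of $\OPT$ from $\E[\CERT]$. Put
\[
G=\frac1k\sum_{j=1}^k\rho^{-j}\le\frac{2}{k\rho^k}.
\]

\begin{theorem}\label{thm:cert}
For every $k\ge1$, a deterministic polynomial-time algorithm evaluates monotone $k$-DNF formulas at expected cost at most $G\cdot\E[\CERT]$. For every $k\ge1$ and $\rho\le1/2$, no smaller factor is possible, even with unlimited running time.
\end{theorem}

\begin{proof}
In each round, pick a residual term $t$ of least total cost $c(t)$. Test its variables $v_1,\dots,v_\ell$ in order of increasing cost, stopping at the first $0$. The expected cost of the round is at most
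\[
p(t)\sum_{j=1}^\ell c_{v_j}\rho^{-(\ell-j+1)}\le p(t)\,c(t)\cdot\frac1\ell\sum_{j=1}^\ell\rho^{-j}\le G\,p(t)\,c(t).
\]
The first inequality is Chebyshev's sum inequality for oppositely ordered sequences.

At most one round finds its term to be all ones. Summing over rounds, the total expected cost is at most $G$ times the expectation of $c(t)$ for that round, taken as $0$ if there is no such round. Every $1$-certificate in $x$ contains a satisfied term, whose untested part is a residual term in every round. Hence $c(t)\le\CERT(x)$, which proves the upper bound.

For the lower bound, take $m$ disjoint terms of size $k$, with unit costs and all $p_v=\rho$. Then $\E[\CERT]\le k+m(1-\rho^k)^m$, which tends to $k$ as $m\to\infty$.

Fix any strategy. Let $N_j$ be the expected number of terms in which it makes at least $j$ tests, the first $j$ all returning $1$. The expected number of tests that are the $j$th in their term and follow $j-1$ ones there is $N_j/\rho$. For $j\ge2$ this is at most $N_{j-1}$. Also $N_k\ge\Pr[f(x)=1]$. The expected cost is therefore at least
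\[
\sum_{j=1}^k\frac{N_j}{\rho}\ge\Pr[f(x)=1]\sum_{j=1}^k\rho^{-j},
\]
which tends to $kG$.
\end{proof}

\end{document}
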